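\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{tcolorbox}
\tcbset{arc=0mm,colframe=white,colback=black!7.5!white}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\bar\phi}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\td}{\frac{\mathrm d}{\mathrm dt}}
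\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}

\title{Network formation and volume shrinking\\ in viscoelastic phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the Zhou--Zhang--E model of viscoelastic phase separation produces a percolating network of the minority phase in two space dimensions. The initial datum is a small smooth random perturbation of a homogeneous polymer solution. The result holds for the full system, including the Navier--Stokes--Peterlin equations, when the bulk modulus is large and the interface parameter is sufficiently small. No stress diffusion is needed. For strong dynamic asymmetry we also derive an explicit law for the shrinking of the polymer-rich volume and a criterion for phase inversion.
\end{abstract}

\section{Introduction}
When a binary mixture demixes, the phase with the smaller volume normally appears as isolated drops. Polymer solutions break this rule. In the experiments of Tanaka \cite{Tanaka} a quenched solution first stays almost homogeneous. Then solvent-rich holes open, and the polymer-rich matrix shrinks to a thin network. This network spans the sample although it is the minority phase. The frozen state, the volume shrinking and the minority network are the characteristic features of \emph{viscoelastic phase separation}. They were reproduced numerically with two-fluid models \cite{TO,Tanaka} and with the thermodynamically consistent model of Zhou, Zhang and E \cite{ZZE}.\\

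The analysis of the latter model has so far concentrated on solvability. Brunk and Luk\'a\v cov\'a-Medvi\v dov\'a \cite{BL1} constructed global weak solutions in two dimensions, after weakening the cross-diffusion by a factor $\kappa<1$, and observed networks in simulations. Degenerate mobilities and three dimensions were treated in \cite{BL2,Brunk} in the presence of stress diffusion. Gau and Hopf \cite{GH} proved well-posedness without stress diffusion for constant mobility and no flow. They also derived relaxation limits, among them the mass-conserving Allen--Cahn equation. Dissipative solutions for degenerate mobility are studied in \cite{GHL}, and formal interface laws are obtained in \cite{HKMW}. To our knowledge, the evidence that these equations generate networks or volume shrinking has been numerical or heuristic.\\

In this paper we prove that they do. Our contributions are the following.
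\begin{itemize}
\item Starting from small random data, the solution remains frozen for a long time and then separates into two phases. With high probability the polymer-rich phase is a network, the number of its meshes is at least proportional to the area of the domain, and it covers less than half of this area. The covered fraction is arbitrarily small for a sufficiently deep quench.
\item If the relaxation time grows steeply with the concentration, we determine the concentration, the volume and the connectivity of the polymer-rich phase as explicit functions of time.
\item Both results rest on a singular limit which we justify in two and three dimensions. It covers the original coupling $\kappa=1$, variable mobility and vanishing stress diffusion, as well as the model of \cite{BL1} with $\kappa$ close to one.
\end{itemize}

The mechanism can be stated briefly. In the limit the polymer is carried by a compressible potential flow, and the concentrations of its material elements keep their initial order. Each phase is therefore a diffeomorphic image of a superlevel or sublevel set of the initial noise. For nearly homogeneous data, the area of that set is the share of the polymer \emph{mass} which ends up in the phase. Thus percolation is decided by mass and not by volume, and a dense phase can hold most of the mass in a small volume.

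Several ideas come from earlier work. The picture of a shrinking transient gel is Tanaka's \cite{Tanaka}. The observation that a continuous flow turns a percolating set into a thin percolating web is used in cosmology \cite{SZ,SHH}. The internal variable in our estimates is a version, for variable mobility, of the one in \cite{GH}. Our limit equation is a semi-stationary compressible flow, cf.~\cite{Lions}. Along trajectories it becomes a nonlocal ordinary differential equation, and Section~7 adapts ordering and stabilization arguments from \cite{NP,BS,HMNW,PP}. The percolation input is a theorem of Muirhead and Vanneuville \cite{MV}.

Sections 2 and 3 introduce the model and the reduced problem, and Section 4 states the results. The singular limit is justified in Sections 5 and 6. Section 7 describes the reduced dynamics. Network formation is proved in Section 8 and volume shrinking in Section 9.

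\section{Mathematical Model}
Let $\Omega=(\R/L\Z)^d$ with $d\in\{2,3\}$. The unknowns are the polymer concentration $\phi$, the bulk stress $q$, the velocity $\uu$, the pressure $p$ and the conformation tensor $\CC$. With $D_t=\p_t+\uu\cdot\na$, the system of \cite{BL1} with mobility $n^2$ reads
\begin{tcolorbox}
\begin{equation}\label{eq:full}
\begin{aligned}
D_t\phi&=\di\big(n(\phi)^2\na\mu\big)-\kappa\di\big(n(\phi)\na(A(\phi)q)\big),\\
D_tq&=-\frac{q}{\tau(\phi)}+A(\phi)\Delta\big(A(\phi)q\big)-\kappa A(\phi)\di\big(n(\phi)\na\mu\big),\\
D_t\uu&=\di\big(\eta(\phi)(\na\uu+\na\uu^\top)\big)-\na p+\di\big(\tr(\CC)\CC\big)+\mu\na\phi,\\
D_t\CC&=(\na\uu)\CC+\CC(\na\uu)^\top+h(\phi)\tr(\CC)\big(\I-\tr(\CC)\CC\big)+\varepsilon\Delta\CC,\\
\di\uu&=0,\qquad \mu=-c_0\Delta\phi+F'(\phi).
\end{aligned}
\end{equation}
\end{tcolorbox}
\noindent The coupling of \cite{ZZE} corresponds to $\kappa=1$. Initially the mixture is at rest and relaxed,
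\begin{equation}\label{eq:ic}
(\phi,q,\uu,\CC)|_{t=0}=(\phi_0,0,\mathbf 0,\CC_*),\qquad \CC_*=d^{-1/2}\I .
\end{equation}

\subsection{Assumptions}
\begin{enumerate}
\item[(A1)] The functions $F,n,a,\tau,\eta,h$ are smooth on $I=(0,\phi_{\max})$, $0<\phi_{\max}\le\infty$, and $n,a,\tau,\eta,h$ are positive. Further, $\varepsilon\ge0$ and $A=\Lambda a$ with a parameter $\Lambda\geq1$.
\end{enumerate}
We call $\nu=a^2\tau$ the bulk viscosity and a primitive $\Pi$ of $nF''$ the osmotic pressure. For the results on morphology we assume in addition:
\begin{enumerate}
\item[(A2)] $n(\phi)=\phi$, the function $\phi F''(\phi)$ is bounded near $0$, and $\Pi(\phi)=\int_0^\phi sF''(s)\,\mathrm ds$. There are $s_-<s_+<s^*$ in $I$ with
\[
F''<0\text{ on }(s_-,s_+),\qquad F''>0\text{ on }I\setminus[s_-,s_+],\qquad \Pi(s^*)=\Pi(s_-).
\]
The functions $\nu$ and $1/\nu$ are bounded on $(0,s^*]$.
\end{enumerate}
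The main example is
\begin{equation}\label{eq:example}
F(\phi)=\phi\ln\phi-\frac\chi2\phi^2+\frac16\phi^3,\qquad\chi>2,\qquad I=(0,\infty),
\end{equation}
for which $s_-s_+=1$ and $s_-+s_+=\chi$. Together with $n(\phi)=\phi$ it is the long-chain limit of the Flory--Huggins potential with $n(\phi)=\phi(1-\phi)$. Finite chains are covered by Corollary~\ref{cor:FH}.

For $s\in[s_-,s_+]$ we define the conjugate concentration $\sigma(s)\in[0,s_-]$ by
\[
\Pi(\sigma(s))=\max\{\Pi(s),0\}.
\]
The function $\sigma$ is continuous.

\begin{Definition}
A statement holds \emph{in the elastic regime} if there are $\Lambda_0$ and numbers $c_*(\Lambda)>0$ such that it holds whenever
\[
\Lambda\ge\Lambda_0,\qquad 0<c_0\le c_*(\Lambda),\qquad 1-c_0\le\kappa\le1 .
\]
The thresholds may depend on all quantities fixed beforehand.
\end{Definition}

\subsection{Preliminaries}
We write $\av{f}$ for the mean over $\Omega$, $|B|=\av{\one_B}$ for the volume \emph{fraction} of $B\subset\Omega$, and $\bp=\av{\phi_0}$. The norm of $H^k(\Omega)$ is $\|\cdot\|_k$, its scalar product is $(\cdot,\cdot)_k$, and $\|\cdot\|=\|\cdot\|_0$. The letters $c,C$ denote positive constants, and $f\simeq g$ means $cg\le f\le Cg$. We use the standard inequalities \cite{Taylor,MB}
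\begin{equation}\label{eq:moser}
\begin{gathered}
\|fg\|_k\le C\big(\|f\|_\infty\|g\|_k+\|f\|_k\|g\|_\infty\big),\qquad \|H(f)\|_k\le C(1+\|f\|_k),\\
\|\p^\gamma(fg)-f\p^\gamma g\|\le C\big(\|\na f\|_\infty\|g\|_{k-1}+\|f\|_k\|g\|_\infty\big),\qquad|\gamma|\le k,
\end{gathered}
\end{equation}
where $H$ is smooth and $f$ ranges in a fixed compact subset of its domain. If $J$ is the gradient of a periodic function, then $\|J\|_{k+1}\simeq\|\di J\|_k$ and
\begin{equation}\label{eq:log}
\|\na J\|_\infty\le C(1+\|\di J\|_\infty)\ln\big(2+\|\na\di J\|_\infty\big).
\end{equation}

For the rest of this section let $d=2$.
\begin{Definition}
A subset of $\Omega$ is a \emph{network} if it contains two closed curves whose winding vectors in $\Z^2$ are linearly independent.
\end{Definition}
Every non-contractible closed curve meets one of these two curves. Hence the complement of a network does not wind around the torus in any direction. Supersets of networks, and their images under homeomorphisms of $\Omega$, are networks.

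Fix a radial function $g\in C_c^\infty(\R^2)$ with $g\ge0$, $g\not\equiv0$, supported in a ball $B_{r_0}$. Our noise is the Gaussian field $\xi_L=g*W$, where $W$ is white noise on $\Omega$. Let $\xi_\infty$ be the corresponding field on $\R^2$. The following is a special case of the sharp phase transition proved in \cite{MV}.

\begin{Proposition}[\cite{MV}]\label{prop:MV}
Let $\gamma>0$ and let $\mathcal R$ be a rectangle with two marked opposite sides. The probability that a connected subset of $\{\xi_\infty\ge-\gamma\}\cap R\mathcal R$ joins the marked sides of $R\mathcal R$ tends to one as $R\to\infty$.
\end{Proposition}
``With high probability'' will mean on an event whose probability tends to one as $L\to\infty$.

\section{Reduced problem}
On the time scale $\Lambda^2$ the concentration will be approximated by the solution of
\begin{equation}\label{eq:red}
\p_t\Phi=\di\big(n(\Phi)J\big),\qquad \nu(\Phi)\di J=\lambda(t)-\Pi(\Phi),\qquad\Phi(0)=\phi_0,
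\end{equation}
where $J$ is the gradient of a periodic function. Since $\av{\di J}=0$, the number $\lambda$ is a weighted mean of the osmotic pressure,
\[
\lambda=\av{\Pi(\Phi)/\nu(\Phi)}\big/\av{1/\nu(\Phi)} .
\]
Solutions of \eqref{eq:full} and \eqref{eq:red} are always required to have concentrations in $I$.

\begin{Lemma}\label{lem:red}
Problem \eqref{eq:red} has at most one solution in $C([0,T];H^8)$. It satisfies $\av\Phi=\bp$ and
\begin{equation}\label{eq:energy}
\td\av{F(\Phi)}=-\av{\frac{(\lambda-\Pi(\Phi))^2}{\nu(\Phi)}} .
\end{equation}
\end{Lemma}
\begin{proof}
The differences $\psi,j$ of two solutions satisfy $\|j\|_1\le C\|\psi\|$ and $\p_t\psi=\di(n(\Phi_1)j+\psi B)$ with $B$ bounded in $C^1$. Testing with $\psi$ gives uniqueness. Testing \eqref{eq:red} with $F'(\Phi)$ gives $\td\av{F(\Phi)}=\av{(\Pi(\Phi)-\lambda)\di J}$, which is \eqref{eq:energy}.
\end{proof}

\section{Main Results}
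\begin{tcolorbox}
\begin{Theorem}[Network formation]\label{thm:net}
Let $d=2$, assume (A1), (A2), and let
\[
\phi_0=\phi_*+\delta\tanh\xi_L,\qquad \delta>0,\qquad[\phi_*-\delta,\phi_*+\delta]\subset\big(2s_-,\tfrac12s_+\big).
\]
There is $\rho>0$, independent of $L$, such that the following holds with high probability. For each $0<\theta<(s_+-s_-)/2$ there is $T_0$ such that for each $T>T_0$, in the elastic regime, problem \eqref{eq:full}, \eqref{eq:ic} has a unique smooth solution on $[0,\Lambda^2T]$. It is initially frozen, in the sense that
\begin{equation}\label{eq:frozen}
\|\phi(t)-\phi_*\|_\infty\le2\delta\exp(Ct/\Lambda^2),\qquad C=C(F,\nu),
\end{equation}
and for all $t\in[\Lambda^2T_0,\Lambda^2T]$:
\begin{enumerate}[(i)]
\item the polymer-rich phase $\{\phi(t)>s_+-\theta\}$ is a network;
\item it is the minority phase, and in fact $|\{\phi(t)>s_-+\theta\}|\le(\phi_*+\delta)/s_+<\frac12$;
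\item at least $\rho L^2$ components of its complement meet the solvent-rich phase $\{\phi(t)<s_-+\theta\}$.
\end{enumerate}
\end{Theorem}
\end{tcolorbox}
For \eqref{eq:example} the theorem applies at the critical composition $\phi_*=1$ for every $\chi>5/2$ and all small $\delta$. The area fraction of the network is then $O(1/\chi)$.

The second result resolves the process in time. For $\bp\in(s_-,s_+)$ and $s\in[\bp,s_+]$ set
\begin{equation}\label{eq:law}
\hat\varrho(s)=\frac{\sigma(s)\,(s-\bp)}{\bp\,(s-\sigma(s))},\qquad
\varrho(s)=\max_{[\bp,s]}\hat\varrho,\qquad
V(s)=\big(1-\varrho(s)\big)\frac{\bp}{s}.
\end{equation}
We have $0\le\varrho\le s_-/\bp<1$, and $V$ decreases strictly from $V(\bp)=1$. It will turn out that $V$ is the volume fraction of the polymer-rich phase and $\varrho$ is the share of the polymer left outside it.

\begin{tcolorbox}
\begin{Theorem}[Volume shrinking and phase inversion]\label{thm:shrink}
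Let $d\in\{2,3\}$, assume (A1), (A2), and let $s_-<\bp<s<s_+$. Let $\xi\in C^\infty(\Omega)$ have mean zero and level sets of measure zero, and define $\ell_s\in\xi(\Omega)$ by $|\{\xi\le\ell_s\}|=\varrho(s)$. Replace $\tau(\phi)$ by $\tau(\phi)e^{\beta(\phi-\bp)}$ and take
\[
\phi_0=\bp+\delta_\beta\xi,\qquad0<\delta_\beta\le1/\beta,\qquad\ln\delta_\beta=o(\beta).
\]
Let $0<\theta<(s-s_-)/2$. For each sufficiently large $\beta$, in the elastic regime, there is a unique smooth solution up to the time
\[
t=\Lambda^2e^{\beta(s-\bp)},
\]
and the disjoint sets $\mathcal P=\{|\phi(t)-s|<\theta\}$, $\mathcal S=\{\phi(t)<s_-+\theta\}$ satisfy:
\begin{enumerate}[(i)]
\item $|\mathcal P|\ge V(s)-\theta$ and $|\mathcal S|\ge1-V(s)-\theta$;
\item a diffeomorphism of $\Omega$ maps $\{\xi>\ell_s+\theta\}$ into $\mathcal P$ and $\{\xi<\ell_s-\theta\}$ into $\mathcal S$.
\end{enumerate}
If $d=2$, $\xi=\xi_L-\av{\xi_L}$ and $\theta$ is small, then with high probability (ii) implies that $\mathcal P$ is a network if $\varrho(s)<\frac12$, and that $\mathcal S$ is a network if $\varrho(s)>\frac12$.
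\end{Theorem}
\end{tcolorbox}

\begin{Remark}
Since $V(s)<1-\varrho(s)$ for $s>\bp$, a phase inversion is always preceded by a stage with a minority network. If $\bp>2s_-$, then $\varrho<\frac12$ and the network survives for all $s<s_+$. Inversion does occur for other parameters. For \eqref{eq:example} with $s_+=11/10$ and $\bp=0.92$ one finds $\sigma(s_+)=(3s_--s_+)/2=179/220$ and $\hat\varrho(s_+)>0.55$.
\end{Remark}

\begin{Corollary}[Flory--Huggins solutions]\label{cor:FH}
Let $F$ be given by \eqref{eq:example} and let $a,\tau$ satisfy (A1), (A2). For a chain length $N$ put $\omega=N^{-1/2}$. Consider \eqref{eq:full} with $n(\phi)=\phi(1-\phi)$, the potential
\[
F_N(\phi)=\frac1N\phi\ln\phi+(1-\phi)\ln(1-\phi)+\frac{1+\omega\chi}{2}\phi(1-\phi),
\]
the bulk modulus $\Lambda\omega^{3/2}a(\phi/\omega)$ and the relaxation time $\omega^{-3}\tau(\phi/\omega)$. Then Theorems \ref{thm:net} and \ref{thm:shrink} hold for $\omega^{-1}\phi(\omega^{-3}t)$, if the elastic regime is understood as $N\ge N_0$, $\Lambda\ge\Lambda_0$, $0<c_0\le c_*(N,\Lambda)$ and $1-c_0\le\kappa\le1$.
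\end{Corollary}

These results are deduced from the following approximation theorem, which allows general mobilities and large data.
\begin{Theorem}[Elastic limit]\label{thm:limit}
Let $d\in\{2,3\}$, assume (A1), let $\Phi$ be a smooth solution of \eqref{eq:red} on $[0,T]$, and let $\theta>0$. In the elastic regime, \eqref{eq:full}, \eqref{eq:ic} has a unique smooth solution on $[0,\Lambda^2T]$, and
\[
\sup_{0\le t\le T}\|\phi(\Lambda^2t)-\Phi(t)\|_{C^1}\le\theta .
\]
\end{Theorem}

\begin{Remark}
The proofs proceed in four steps.
\begin{enumerate}[1)]
\item We derive estimates that are uniform as $c_0\to0$, although $F$ is not convex.
\item We let $c_0\to0$ and then $\Lambda\to\infty$.
\item We show that \eqref{eq:red} has global smooth solutions which demix without changing the topology of their level sets.
\item We locate the level that separates the two phases and apply Proposition \ref{prop:MV}.
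\end{enumerate}
\end{Remark}

\section{A priori Estimates}
In this section $\Lambda$ is fixed, $0\le c_0\le\frac12$ and $1-c_0\le\kappa\le1$. Put $\hat A=\kappa A$ and $\varsigma=(1-\kappa^2)/\kappa^2$, so that $0\le\varsigma\le8c_0$. The first two equations of \eqref{eq:full} become
\begin{equation}\label{eq:flux}
D_t\phi=\di(nJ),\qquad D_tq=-\frac q\tau-\hat A\di J+\varsigma\hat A\Delta(\hat Aq),\qquad J=n\na\mu-\na(\hat Aq).
\end{equation}
We set
\begin{equation}\label{eq:eb}
e=F''-\hat A'q/n,\qquad b=\hat A^2+n^2e,\qquad\text{so that}\quad J=ne\na\phi-\hat A\na q-c_0n\na\Delta\phi .
\end{equation}
The coefficient $e$ may be negative. The condition that replaces convexity is $b>0$. To construct solutions we use the \emph{regularized system}, in which $D_t$ is replaced in all four equations by
\[
\mathcal D=\p_t+\uu\cdot\na-\iota\Delta^3,\qquad0\le\iota\le1 .
\]

\subsection{Linear energy inequality}
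\begin{Lemma}\label{lem:lin}
Let $n,\hat A,e$ be smooth functions and $\uu,B$ smooth vector fields, all bounded by $R$ in $C^3(\Omega)$. Assume $\di\uu=0$, $|\p_t(n,\hat A,e)|\le R$ and $\min\{n,\hat A,\hat A^2+n^2e\}\ge1/R$. Let smooth $\psi,r,j$ satisfy
\begin{equation}\label{eq:lin}
\begin{aligned}
\mathcal D\psi&=\di(nj)+B\cdot\na\psi+R_1,\\
\mathcal Dr&=-\hat A\di j+\varsigma\hat A^2\Delta r+R_2,\\
j&=n\na(e\psi-c_0\Delta\psi)-\na(\hat Ar)+R_3 .
\end{aligned}
\end{equation}
Then there is a functional $\E\simeq\|\psi\|^2+\|r\|^2+c_0\|\na\psi\|^2$ with
\[
\td\E+c\big(\|j\|^2+\varsigma\|\na r\|^2\big)\le C\Big(\E+\|R_3\|^2+(\|R_1\|+\|R_2\|)\E^{1/2}+c_0\|\Delta\psi\|\,\|R_1\|\Big).
\]
The constants depend only on $R$ and $\Omega$.
\end{Lemma}
\begin{proof}
Let $\zeta=r+(\hat A/n)\psi$ and
\[
\E=\frac12\int_\Omega c_0|\na\psi|^2+e\psi^2+r^2+M\zeta^2 .
\]
The matrix $\mathsf M$ of the quadratic form $e\psi^2+r^2+M\zeta^2$ in $v=(\psi,r)$ has the diagonal entry $1+M$ and the determinant $e+M(e+\hat A^2/n^2)$. It is therefore uniformly positive definite for large $M=M(R)$.

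The terms containing $\iota$ contribute at most $\iota\int\mathsf Mv\cdot\Delta^3v$ to $\td\E$. Three integrations by parts and interpolation bound this by
\[
\iota\big(-c\|\na\Delta v\|^2+C\|v\|_2\|\na\Delta v\|\big)\le C\E .
\]
We omit these terms from now on. For every vector field $B_1$ bounded in $C^2$, integration by parts gives
\begin{equation}\label{eq:rellich}
\Big|\int\psi B_1\cdot\na\psi\Big|+c_0\Big|\int\Delta\psi\,B_1\cdot\na\psi\Big|+c_0\Big|\int\psi B_1\cdot\na\Delta\psi\Big|\le C\E .
\end{equation}

We test the first equation with $e\psi-c_0\Delta\psi$ and the second with $r$. By the third equation the terms containing $j$ add up to $-\|j\|^2+\int j\cdot R_3$. The transport terms are controlled by \eqref{eq:rellich}, and $\varsigma\int\hat A^2r\Delta r\le-c\varsigma\|\na r\|^2+C\E$. This proves the assertion for the part of $\E$ without $\zeta$.

In the equation for $\zeta$ the divergence of $j$ cancels:
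\[
D_t\zeta=\frac{\hat A}{n}\big(B\cdot\na\psi+\na n\cdot j+R_1\big)+\varsigma\hat A^2\Delta r+R_2+\psi D_t\frac{\hat A}n .
\]
We test it with $\zeta$. Since $\varsigma\le8c_0$, we have
\[
\varsigma\int\hat A^2\zeta\Delta r\le-c\varsigma\|\na r\|^2+C\varsigma\big(\|r\|^2+\|\psi\|_1^2\big)\le C\E .
\]
In view of \eqref{eq:rellich}, the only other term that needs an argument is
\[
\int r\,\frac{\hat A}nB\cdot\na\psi=-\int\psi\,\frac Bn\cdot\na(\hat Ar)+O(\E).
\]
Here we insert $\na(\hat Ar)=n\na(e\psi)-c_0n\na\Delta\psi-j+R_3$ and use \eqref{eq:rellich} again. Altogether,
\[
\td\|\zeta\|^2\le C\E+C\E^{1/2}\big(\|j\|+\|R_1\|+\|R_2\|+\|R_3\|\big).
\]
Young's inequality completes the proof.
\end{proof}

\subsection{Higher order estimates and uniqueness}
We write $U=(\phi,q,\uu,\CC)$.
\begin{Lemma}\label{lem:tame}
Let $U$ be a smooth solution of the regularized system on $[0,T']$, $T'\le T$. Assume that
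\begin{equation}\label{eq:hyp}
\|U(t)\|_{C^6}\le R,\qquad b\ge1/R,\qquad\phi\in\mathcal K,
\end{equation}
where $\mathcal K\subset I$ is compact. Then $U$ and $\p_tU$ are bounded in every $H^k$ on $[0,T']$. The bounds depend on $k,R,\mathcal K,T,\Lambda$ and $U(0)$, but not on $c_0,\kappa,\iota,T'$.
\end{Lemma}
\begin{proof}
For $k\ge2$ put
\[
X=1+\|U\|_k+\sqrt{c_0}\,\|\na\phi\|_k,\qquad Y=\|J\|_k+\|\na\uu\|_k+\sqrt\varsigma\,\|\na q\|_k,\qquad Z=X+c_0\|\phi\|_{k+2}.
\]
Solving \eqref{eq:eb} for $c_0\na\Delta\phi$ gives $Z\le C(X+\|J\|_{k-1})$. Since $J$ is bounded in $C^3$, interpolation yields
\begin{equation}\label{eq:Z}
Z\le\vartheta Y+C_\vartheta X\qquad\text{for every }\vartheta>0 .
\end{equation}
For $|\gamma|\le k$ the triple $(\psi,r,j)=\p^\gamma(\phi,q,J)$ solves \eqref{eq:lin} with $B=n'(\phi)J$. By \eqref{eq:flux}, \eqref{eq:eb} and \eqref{eq:moser} the remainders satisfy
\begin{align*}
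\|R_1\|&\le C(X+\|J\|_k),\qquad\|R_3\|\le CZ,\\
\|R_2\|&\le C\big(X+\|J\|_k+\varsigma\|q\|_{k+1}+\varsigma\|\phi\|_{k+2}\big)\le C(Y+Z).
\end{align*}
The force $\mu\na\phi$ equals $-c_0\di(\na\phi\otimes\na\phi)$ up to a gradient, and $c_0\|\na\phi\otimes\na\phi\|_k\le CX$. We apply $\p^\gamma$ to the equations for $\uu$ and $\CC$ and test with $\p^\gamma\uu$ and $\p^\gamma\CC$. The terms with $\varepsilon$ and $\iota$ have a favourable sign. Korn's inequality and \eqref{eq:moser} give
\[
\td\big(\|\uu\|_k^2+\|\CC\|_k^2\big)+c\|\na\uu\|_k^2\le CX(X+Y).
\]
Adding the inequalities of Lemma \ref{lem:lin} for all $|\gamma|\le k$, we obtain a functional $\mathcal X\simeq X^2$ with
\[
\td\mathcal X+cY^2\le CZ(Y+Z).
\]
By \eqref{eq:Z} this implies $\td\mathcal X\le C\mathcal X$, and Gronwall's lemma bounds $U$. Since $k$ is arbitrary, the equations bound $\p_tU$.
\end{proof}

\begin{Lemma}\label{lem:unique}
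Let $U_1,U_2$ be smooth solutions of \eqref{eq:full} on $[0,T]$ with the same initial data, where $c_0=0$ is allowed. If $b>0$ along $U_1$, then $U_1=U_2$.
\end{Lemma}
\begin{proof}
Let $\tilde U=U_1-U_2$ and let $\psi,r,j$ be the differences of $\phi,q,J$. They solve \eqref{eq:lin} with the coefficients of $U_1$ and $B=J_2\int_0^1n'(\phi_2+x\psi)\,\mathrm dx$. The remainders satisfy
\[
\|R_1\|+\|R_3\|\le C\|\tilde U\|,\qquad\|R_2\|\le C\big(\|\tilde U\|+\varsigma\|\na r\|+c_0\|\Delta\psi\|\big).
\]
The third equation of \eqref{eq:lin}, read in $H^{-1}$, gives $c_0\|\Delta\psi\|\le C(\|j\|+\|\tilde U\|)$. Hence Lemma \ref{lem:lin} yields $\td\E\le C(\E+\|\tilde U\|^2)$. Testing the remaining two equations with $\tilde\uu$ and $\tilde\CC$, and absorbing $\na\tilde\uu$ by the viscosity, gives the same bound for $\td(\|\tilde\uu\|^2+\|\tilde\CC\|^2)$. Gronwall's lemma applies.
\end{proof}

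\section{Limit passing}
\subsection{Vanishing interface parameter}
We call \eqref{eq:full}, \eqref{eq:ic} with $c_0=0$ and $\kappa=1$ the \emph{bulk system}. There $\mu\na\phi$ is a gradient, so $\uu=\mathbf 0$ and $\CC=\CC_*$ solve the last two equations for any $\phi$, and only \eqref{eq:flux} remains.

\begin{Proposition}\label{prop:c0}
Fix $\Lambda$, let $\phi_0$ be smooth and let $b>0$ initially.
\begin{enumerate}[(a)]
\item The bulk system has a unique local smooth solution $U^0$. It can be continued as long as \eqref{eq:hyp} holds for some $R$ and $\mathcal K$.
\item Suppose that $U^0$ exists on $[0,T]$ with $b>0$. For small $c_0>0$ and $1-c_0\le\kappa\le1$, problem \eqref{eq:full}, \eqref{eq:ic} has a unique smooth solution on $[0,T]$. It tends to $U^0$ in $C([0,T];C^6)$ as $c_0\to0$, uniformly in $\kappa$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For $\iota>0$ the regularized system is, after Leray projection, a semilinear parabolic system of order six with nonlinearities of order at most four. It has a smooth solution for as long as the Sobolev norms stay bounded and $\phi$ stays in a compact subset of $I$.

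(a) Choose $R,\mathcal K$ such that the initial data satisfy \eqref{eq:hyp} with room to spare. The bound on $\p_tU$ in Lemma \ref{lem:tame} shows that \eqref{eq:hyp} persists for a time independent of $\iota$. The Arzel\`a--Ascoli theorem gives a smooth solution as $\iota\to0$. Lemma \ref{lem:unique} gives uniqueness, and Lemma \ref{lem:tame} with $\iota=0$ gives the continuation criterion.

(b) Let $\vartheta>0$ be so small that $\|U-U^0\|_{C^6}\le\vartheta$ implies \eqref{eq:hyp}, with fixed $R,\mathcal K$, for $\kappa$ near one. Suppose that along a sequence $(c_0,\iota)\to0$ the regularized solutions first reach $\|U-U^0\|_{C^6}=\vartheta$ at times $T_i\le T$. We extend them constantly beyond $T_i$. By Lemma \ref{lem:tame} a subsequence converges in $C([0,T];H^k)$ for all $k$, and $T_i\to T_*$. The limit solves the bulk system on $[0,T_*]$, so it equals $U^0$ there. This contradicts the definition of $T_i$.

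Hence for small $c_0$ and $\iota$ the regularized solution exists on $[0,T]$ and stays $\vartheta$-close to $U^0$. We let $\iota\to0$ and use Lemma \ref{lem:unique}. Since $\vartheta$ is arbitrary, (b) follows.
\end{proof}

\subsection{Large bulk modulus}
\begin{Proposition}\label{prop:Lambda}
Let $\Phi$ be a smooth solution of \eqref{eq:red} on $[0,T]$. For large $\Lambda$ the bulk system has a smooth solution on $[0,\Lambda^2T]$ with $b>0$, and $\phi(\Lambda^2\,\cdot)\to\Phi$ in $C([0,T];H^8)$ as $\Lambda\to\infty$. The same holds along any sequence $\Lambda\to\infty$ on which the functions $n,F'',a,\tau$ of the bulk system vary and converge in $C^\infty_{\rm loc}(I)$ to those of \eqref{eq:red}.
\end{Proposition}
\begin{proof}
Let $\alpha=\Lambda^{-2}$ and $Q=\Lambda q$. We use $\alpha t$ as the new time and write $J$ for $\Lambda^2J$. The bulk system becomes
\begin{equation}\label{eq:slow}
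\p_t\phi=\di(nJ),\qquad\alpha\p_tQ+\frac Q\tau+a\di J=0,\qquad\alpha J=\na w,\qquad w=\Pi(\phi)-aQ .
\end{equation}
Let $z=K(\phi)+\alpha Q$ with $K'=a/n$, and let $b_\alpha=\alpha b=a^2+\alpha n(\Pi'-a'Q)$. Direct computation gives
\begin{align}
\alpha\p_tw&=b_\alpha\di J+G,\qquad G=\frac{\Pi-w}{\tau}+n'(\Pi'-a'Q)\na w\cdot\na\phi,\label{eq:w}\\
\na\phi&=\frac n{b_\alpha}\big(a\na z+\alpha\na w\big),\label{eq:gradphi}\\
\p_tz&=\frac{an'}{n}J\cdot\na\phi-\frac Q\tau=\frac{a^2n'}{b_\alpha}J\cdot\na z+\frac{an'}{b_\alpha}\alpha^2|J|^2-\frac Q\tau .\label{eq:z}
\end{align}
Fix $\vartheta>0$ so small that $\|\phi-\Phi\|_8\le\vartheta$ confines $\phi$ to a compact interval $\mathcal K\subset I$. Let $R$ be large, and let $T_\alpha$ be the supremum of the times $t\le T$ up to which the solution exists and satisfies
\begin{equation}\label{eq:boot}
\|\phi-\Phi\|_8\le\vartheta,\qquad\|w\|_8\le R .
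\end{equation}
Then $\|b_\alpha-a^2\|_8\le C_R\alpha$. For $\alpha\le\alpha_0(R)$ we thus have $b_\alpha\ge c$ and $\|b_\alpha\|_8\le C$, with constants independent of $R$. As $H^8\subset C^6$, Proposition \ref{prop:c0}(a) extends the solution beyond $T_\alpha$. We show that both inequalities in \eqref{eq:boot} are strict on $[0,T_\alpha]$.

\emph{Step 1: the flux.} Since $w(0)=\Pi(\phi_0)$, the maximum principle for \eqref{eq:w} gives $w\in\Pi(\mathcal K)$. From $\Delta w=\alpha\di J$ we get
\[
\frac12\td\|\na w\|_k^2=-(\di J,\,b_\alpha\di J+G)_k .
\]
For $k\in\{7,8\}$, the commutator estimate and interpolation give $(f,b_\alpha f)_k\ge c\|f\|_k^2-C\|f\|^2$. For $k=0$ the last term is absent. Hence, for a large constant $M$, the quantity $W_k=\|\na w\|_k^2+M\|\na w\|^2$ satisfies
\begin{equation}\label{eq:W}
\td W_k+c\|J\|_{k+1}^2\le C\|G\|_k^2,\qquad k\in\{7,8\},
\end{equation}
with $M,c,C$ independent of $R$ and $\alpha$. Now $\|G\|_7\le C_R$ and $W_7\le C\alpha^2\|J\|_8^2$. It follows that
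\[
W_7\le W_7(0)+C_R\alpha^2,\qquad\int_0^{T_\alpha}\|J\|_8^2\,\mathrm dt\le C_R .
\]
We can therefore fix $R$ such that $\|w\|_8\le R/2$ on $[0,T_\alpha]$ for small $\alpha$.

\emph{Step 2: one more derivative.} Let $X=1+\|z\|_9^2+W_8$. By \eqref{eq:gradphi} we have $\|\phi\|_9^2\le CX$. Thus $\|G\|_8^2\le CX$, and the coefficients in \eqref{eq:z}, which are smooth functions of $(\phi,w)$, have $H^9$ norms at most $CX^{1/2}$. Moreover $\alpha J=\na w$ is bounded. The transport estimate for \eqref{eq:z} gives
\[
\td\|z\|_9^2\le C(1+\|J\|_8)X+C\|J\|_9X^{1/2}.
\]
Adding \eqref{eq:W} with $k=8$ yields $\td X\le C(1+\|J\|_8)X$. By Step 1, $X\le C$ on $[0,T_\alpha]$.

\emph{Step 3: compactness.} Extend $\phi,w$ constantly and $J$ by zero beyond $T_\alpha$. Then $\phi$ is bounded in $L^\infty(H^9)$ and $\p_t\phi$ in $L^2(H^7)$. Along a subsequence, $T_\alpha\to T_*$, $\phi$ converges in $C([0,T];H^8)$, $J$ converges weakly in $L^2(H^8)$ to a gradient field, and $w$ converges weakly-$*$ in $L^\infty$. Since $\na w=\alpha J\to0$, the limit of $w$ on $(0,T_*)$ is a function $\lambda(t)$. Since $Q=(\Pi-w)/a$ is bounded, $\alpha\p_tQ\to0$ in distributions.

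Thus \eqref{eq:slow} turns into \eqref{eq:red} on $(0,T_*)$, and the limit of $\phi$ is $\Phi$ by Lemma \ref{lem:red}. Consequently $\sup_{[0,T_\alpha]}\|\phi-\Phi\|_8\to0$ along the whole family, and $T_\alpha=T$ for small $\alpha$. The argument uses only uniform bounds and convergence of the coefficient functions on $\mathcal K$, so it also proves the last assertion.
\end{proof}

Theorem \ref{thm:limit} follows from Proposition \ref{prop:Lambda} and Proposition \ref{prop:c0}(b) on $[0,\Lambda^2T]$.

\section{Demixing in the reduced problem}
\begin{Proposition}\label{prop:demix}
Assume (A1), (A2). Let $\phi_0$ be smooth, with range $[\ell_-,\ell_+]\subset(s_-,s_+)$ and level sets of measure zero. Then \eqref{eq:red} has a global smooth solution. There are diffeomorphisms $X_t$ of $\Omega$ and strictly increasing functions $\varphi(t,\cdot)$ with
\begin{equation}\label{eq:lag}
\Phi(t,X_t(x))=\varphi(t,\phi_0(x)),\qquad\det\na X_t=\frac{\phi_0}{\varphi(t,\phi_0)} .
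\end{equation}
There is $\ell_*\in(\ell_-,\ell_+)$ such that eventually $\varphi(t,\ell)<s_-$ if $\ell<\ell_*$, and $\varphi(t,\ell)>s_+$ if $\ell>\ell_*$. In these two cases $\varphi(t,\ell)$ tends to positive limits $\phi_-$ and $\phi_+$, which are independent of $\ell$ and satisfy $\Pi(\phi_-)=\Pi(\phi_+)$. Moreover,
\begin{equation}\label{eq:fractions}
\av{\phi_0\one_{\{\phi_0<\ell_*\}}}\le s_-,\qquad\lim_{t\to\infty}|\{\Phi(t)>s_-\}|<\frac{\bp}{s_+}.
\end{equation}
\end{Proposition}
\begin{proof}
\emph{Step 1: invariant intervals.} For $n(\phi)=\phi$, problem \eqref{eq:red} is the transport equation
\begin{equation}\label{eq:transport}
\p_t\Phi-J\cdot\na\Phi=\frac{\Phi}{\nu(\Phi)}\big(\lambda-\Pi(\Phi)\big).
\end{equation}
While $\Phi$ ranges in a compact subset of $I$, we have $\|J\|_{k+1}\le C(1+\|\Phi\|_k)$ and
\begin{equation}\label{eq:Hk}
\td\|\Phi\|_k\le C\big(1+\|\na J\|_\infty+\|\na\Phi\|_\infty\big)(1+\|\Phi\|_k).
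\end{equation}
The usual mollification argument \cite[Chapter 3]{MB} gives a local smooth solution. Let $X_t$ be the flow of $-J$. Then \eqref{eq:lag} holds, where
\begin{equation}\label{eq:ode}
\p_t\varphi=\frac{\varphi}{\nu(\varphi)}\big(\lambda-\Pi(\varphi)\big),\qquad\varphi(0,\ell)=\ell,\qquad
\lambda=\av{\frac{\phi_0\Pi(\varphi)}{\varphi\nu(\varphi)}}\Big/\av{\frac{\phi_0}{\varphi\nu(\varphi)}} .
\end{equation}
Inside means, $\varphi$ stands for $\varphi(t,\phi_0)$. We call $\ell$ a \emph{label}. All labels obey the same scalar equation, so their order is preserved. Further,
\begin{equation}\label{eq:vol}
\av{\phi_0/\varphi}=1,
\end{equation}
and hence $\varphi(t,\cdot)$ always takes the value $\bp\in(s_-,s_+)$.

On $[\sigma(s_+),s^*]$ the function $\Pi$ takes values in $[\Pi(s_+),\Pi(s_-)]$. As long as $\varphi$ ranges in this interval, we therefore have
\[
\Pi(s_+)<\lambda<\Pi(s_-).
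\]
Thus $\p_t\varphi<0$ at the values $s_-$ and $s^*$, and $\p_t\varphi>0$ at $s_+$, and also at $\sigma(s_+)$ if this value is positive. It follows that $\varphi$ never leaves the interval, and that \emph{a label which has left $(s_-,s_+)$ never returns}. Finally, $\p_t\varphi\ge-C\varphi$, so $\varphi\ge s_-e^{-Ct}$.

\emph{Step 2: global regularity.} On bounded time intervals $\Phi$ ranges in a compact subset of $I$. Differentiating \eqref{eq:transport} and using \eqref{eq:log}, we get
\[
\td\|\na\Phi\|_\infty\le C\|\na\Phi\|_\infty\ln\big(2+\|\na\Phi\|_\infty\big).
\]
So $\na\Phi$ and $\na J$ stay bounded, and \eqref{eq:Hk} shows that the solution is global.

\emph{Step 3: the threshold.} Put
\begin{equation}\label{eq:y}
Y(x)=\int_{s_-}^x\frac{\nu(s)}s\,\mathrm ds,\qquad y=Y(\varphi),\qquad\text{so that}\quad\p_ty=\lambda-\Pi(\varphi).
\end{equation}
For labels $\ell_1<\ell_2$ we have, with obvious notation,
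\begin{equation}\label{eq:diff}
\p_t(y_2-y_1)=\Pi(\varphi_1)-\Pi(\varphi_2).
\end{equation}
Suppose that both stay in $(s_-,s_+)$ forever. Then $y_2-y_1$ increases, so $\varphi_2-\varphi_1\ge c$. The right-hand side of \eqref{eq:diff} then has a positive lower bound, which contradicts the boundedness of $y_2-y_1$. Hence at most one label stays.

If no label left through $s_-$, dominated convergence in \eqref{eq:vol} would give $1\le\bp/s_+$. If no label left through $s_+$, Fatou's lemma would give $1\ge\bp/s_-$. Both are false. The two sets of leaving labels are relatively open and ordered, so they are separated by a single $\ell_*\in(\ell_-,\ell_+)$.

\emph{Step 4: convergence.} For two labels on the same side of $\ell_*$, the difference $y_2-y_1$ eventually decreases, by \eqref{eq:diff}. Fix $\ell\in(\ell_-,\ell_*)$. Since $Y'(x)\ge c/x$, the ratio $\varphi(t,\ell)/\varphi(t,\ell_-)$ is bounded. By \eqref{eq:vol} we have $\varphi(t,\ell)\ge\av{\phi_0\one_{\{\phi_0\le\ell\}}}>0$. Hence $\varphi$ stays in a compact subset of $I$ for all time. The argument of Step 3, with the opposite sign, now gives $y_2-y_1\to0$ for labels on the same side of $\ell_*$.

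The dissipation in \eqref{eq:energy} is integrable in time. By \eqref{eq:lag} and \eqref{eq:ode} it is also Lipschitz, so it tends to zero. Every limit point $(\phi_-,\phi_+)$ of $(\varphi(t,\ell_-),\varphi(t,\ell_+))$ therefore satisfies
\[
\Pi(\phi_-)=\Pi(\phi_+),\qquad\frac{\av{\phi_0\one_{\{\phi_0<\ell_*\}}}}{\phi_-}+\frac{\av{\phi_0\one_{\{\phi_0>\ell_*\}}}}{\phi_+}=1 .
\]
Since $\Pi$ increases strictly on $(0,s_-]$ and on $[s_+,s^*]$, these equations determine the limit point. The first fraction is at most one and the second is the limit of $|\{\Phi(t)>s_-\}|$. This gives \eqref{eq:fractions}.
\end{proof}

\section{Network formation}
\subsection{The initial noise}
\begin{Lemma}\label{lem:gauss}
Let $d=2$ and $\gamma,M>0$.
\begin{enumerate}[(a)]
\item Almost surely $\xi_L$ is smooth and all its level sets have measure zero. For each $x\in\R$ we have $|\{\xi_L\le x\}|\to\mathbb P(\xi_\infty(0)\le x)$ in probability.
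\item With high probability $\{\xi_L>-\gamma\}$ is a network.
\item There is $\rho>0$ such that, with high probability, $\Omega$ contains $\rho L^2$ disjoint closed discs with $\xi_L>0$ on the boundary and $\xi_L<-M$ at the centre.
\end{enumerate}
\end{Lemma}
\begin{proof}
We take $L$ large compared with $r_0$.

(a) The gradient of a smooth function vanishes almost everywhere on each level set. By Fubini's theorem $\{\na\xi_L=0\}$ is almost surely a null set. Values at distance greater than $2r_0$ are independent, so the variance of $|\{\xi_L\le x\}|$ is $O(L^{-2})$.

(b) Let $R=L/6$. Consider the rectangles $[2iR,(2i+3)R]\times[0,R]$, $i=0,1,2$, and the three squares in which consecutive ones overlap on the torus. On each of these sets $\xi_L$ has the law of $\xi_\infty$. Apply Proposition \ref{prop:MV} at the level $-\gamma/2$. With high probability the open set $\{\xi_L>-\gamma\}$ contains horizontal crossing paths of the rectangles and vertical crossing paths of the squares. Their union contains a closed curve with winding vector $(1,0)$. The vector $(0,1)$ is obtained by symmetry.

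(c) Let $f=-1$ on $B_{r_0}$, $f=1$ on $B_{4r_0}\setminus B_{2r_0}$ and $f=0$ elsewhere. Then $g*f$ equals $-\int g$ at the origin and $\int g$ on $\p B_{3r_0}$. For large $K$ the field $\xi_\infty+Kg*f$ has the required property on $B_{3r_0}$ with positive probability. By the Cameron--Martin theorem the same is true of $\xi_\infty$. The torus contains $cL^2$ such discs at mutual distances greater than $2r_0$, and the law of large numbers applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:net}}
Almost surely Proposition \ref{prop:demix} applies. We first locate the threshold $\ell_*$. By \eqref{eq:fractions},
\begin{equation}\label{eq:upper}
|\{\phi_0<\ell_*\}|\le\frac{s_-}{\phi_*-\delta}<\frac12 .
\end{equation}

For a lower bound let $\mathsf q_L\in C[0,1]$ be the increasing rearrangement of $\phi_0$. The function $x\mapsto\varphi(t,\mathsf q_L(x))$ solves \eqref{eq:ode}, with $\phi_0$ replaced by $\mathsf q_L$ and means taken over $[0,1]$. This is an ordinary differential equation in $C[0,1]$ which is locally Lipschitz in the unknown and in $\mathsf q_L$.

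Let $\mathsf q_\infty$ be the quantile function of $\phi_*+\delta\tanh\xi_\infty(0)$. It is an increasing homeomorphism onto $[\phi_*-\delta,\phi_*+\delta]$. By Lemma \ref{lem:gauss}(a) and monotonicity, $\mathsf q_L\to\mathsf q_\infty$ uniformly, in probability. The invariance argument of Step 1 and all of Step 3 above use only the ordinary differential equation, so they apply to $\mathsf q_\infty$. Thus the corresponding solution is less than $s_-$ at some time $t_1$ and some point $x_1>0$. By continuous dependence,
\begin{equation}\label{eq:lower}
|\{\phi_0<\ell_*\}|\ge x_1\quad\text{with high probability.}
\end{equation}

Write $\ell_*=\phi_*+\delta\tanh\xi_*$. By \eqref{eq:upper}, \eqref{eq:lower} and Lemma \ref{lem:gauss}(a), there are $M,\gamma>0$, independent of $L$, such that $-M<\xi_*<-\gamma$ with high probability. We work on the intersection of this event with those of Lemma \ref{lem:gauss}(b), (c). By Proposition \ref{prop:demix} there is $T_0$ such that for $t\ge T_0$
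\begin{gather*}
X_t(\{\xi_L>-\gamma\})\subset\{\Phi(t)>s_+\},\qquad X_t(\{\xi_L<-M\})\subset\{\Phi(t)<s_-\},\\
|\{\Phi(t)>s_-\}|\le(\phi_*+\delta)/s_+ .
\end{gather*}
Apply Theorem \ref{thm:limit} on $[0,T]$ with accuracy $\min\{\delta,\theta/2\}$. For $t\in[T_0,T]$ the set $\{\phi(\Lambda^2t)>s_+-\theta\}$ contains the network $X_t(\{\xi_L>-\gamma\})$, which proves (i). The inclusion $\{\phi(\Lambda^2t)>s_-+\theta\}\subset\{\Phi(t)>s_-\}$ proves (ii). The images of the disjoint discs of Lemma \ref{lem:gauss}(c) have their boundaries in the polymer-rich phase, and each contains a solvent-rich point. This proves (iii).

Finally, $\Pi$ is Lipschitz on $(0,s^*]$ and $\lambda$ is a mean of $\Pi(\Phi)$. Hence $|\p_t\varphi|\le C\|\Phi-\phi_*\|_\infty$ and $\|\Phi(t)-\phi_*\|_\infty\le\delta e^{Ct}$. This gives \eqref{eq:frozen}.\hfill$\square$

\section{Volume shrinking}
We prove Theorem \ref{thm:shrink}. Let $\Phi$ be the solution from Proposition \ref{prop:demix} for the viscosity $\nu_\beta(x)=\nu(x)e^{\beta(x-\bp)}$, and put $T=e^{\beta(s-\bp)}$, $\delta=\delta_\beta$. Constants are independent of $\beta$, and $o(1)$ refers to $\beta\to\infty$, uniformly for $t\le T$.

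In this section the labels are the values $\ell\in[\ell_-,\ell_+]$ of $\xi$, so that $\varphi(0,\ell)=\bp+\delta\ell$. The function $\Gamma(\ell)=|\{\xi\le\ell\}|$ is a homeomorphism of $[\ell_-,\ell_+]$ onto $[0,1]$. The function $Y$ of \eqref{eq:y}, formed with $\nu_\beta$, satisfies
\begin{equation}\label{eq:Y}
Y(x)\simeq\beta^{-1}e^{\beta(x-\bp)}\qquad\text{for }\tfrac12(s_-+\bp)\le x\le s^*,
\end{equation}
and the upper bound holds for all $x\in(0,s^*]$. Also $|\p_ty|\le C$. We set
\[
S(t)=\max\Phi(t),\qquad D(t)=\{\Phi(t)<s_-\},\qquad\varrho_\beta(t)=\av{\Phi\one_{D(t)}}/\bp,
\]
and we denote by $\underline\ell(t)$ the smallest label with $\varphi(t,\ell)\ge s_-$. Both $\underline\ell$ and $\varrho_\beta$ are nondecreasing, and
\begin{equation}\label{eq:rhoGamma}
\varrho_\beta(t)=\Gamma(\underline\ell(t))+o(1),\qquad\varrho_\beta\le s_-/\bp<1 .
\end{equation}

\subsection{The polymer-rich phase}
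\begin{Lemma}\label{lem:matrix}
For large $\beta$ the following holds on $[0,T]$.
\begin{enumerate}[(a)]
\item $S$ is increasing and $\Phi\ge\sigma(S)$.
\item For each $\gamma>0$, we have $S(t)-\varphi(t,\ell)\le C_\gamma/\beta$ whenever $\ell\ge\underline\ell(t)+2\gamma$.
\item $S(T)=s+o(1)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
From $y(t,\ell_+)\le CT$ and \eqref{eq:Y} we get $\bp\le S\le s+o(1)<s_+$.

(a) Let $S_0=\min\Phi$. Initially $\Pi(S_0)>\Pi(S)$. As long as $\Pi(S_0)\ge\Pi(S)$, the minimum of $\Pi$ on $[S_0,S]$ is $\Pi(S)$. Then $\lambda>\Pi(S)$ and $\dot S>0$. At a first time of equality we would have $S_0<s_-$ and $\dot S_0>0$, so $\Pi(S_0)-\Pi(S)$ would have a positive derivative. This is impossible. Hence $\Pi(S_0)>\Pi(S)$ throughout, which proves (a).

(b) Fix $t\le T$, put $\ell_i=\underline\ell(t)+i\gamma$ for $i=1,2$, and assume $\ell_2\le\ell_+$. During $[0,t]$ all labels $\ell\ge\underline\ell(t)$ stay in $[s_-,s_+)$. They satisfy
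\begin{equation}\label{eq:growth}
\p_t\p_\ell y=k(\varphi)\,\p_\ell y,\qquad k(x)=-\frac{x\,\Pi'(x)}{\nu_\beta(x)}\ge0,\qquad\p_\ell y(0,\ell)\simeq\delta,
\end{equation}
where we used $\beta\delta\le1$. Since $y(\cdot,\underline\ell(t))\ge0$ on $[0,t]$, it follows that $y(\cdot,\ell_1)\ge c\gamma\delta$ there. By \eqref{eq:Y} and $\ln\delta=o(\beta)$ this means $\varphi(\cdot,\ell_1)\ge\bp-o(1)$.

So the labels $\ell\ge\ell_1$ stay in a fixed compact subinterval of $(s_-,s_+)$. On this interval $k(x)\simeq e^{-\beta(x-\bp)}$, and $k$ is decreasing for large $\beta$. Therefore \eqref{eq:growth} gives
\[
\p_\ell y(t,\ell')\le C\,\p_\ell y(t,\ell)\qquad\text{for }\ell_1\le\ell\le\ell' .
\]
Integrating over $\ell\in[\ell_1,\ell_2]$ and $\ell'\in[\ell_2,\ell_+]$ yields $y(t,\ell_+)\le C_\gamma y(t,\ell_2)$. Now (b) follows from \eqref{eq:Y}.

(c) By \eqref{eq:rhoGamma} there is $\gamma>0$, independent of $\beta$, with $\underline\ell(T)+2\gamma\le\ell_+$. We use the notation of (b) with $t=T$. For $\ell\ge\ell_1$ we have $k(\varphi)\ge k(S(T))$ on $[0,T]$, by (a). Hence
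\[
c\gamma\delta\exp\big(Tk(S(T))\big)\le y(T,\ell_+)\le CT .
\]
Thus $e^{\beta(s-S(T))}\le CTk(S(T))\le C\beta$, and $S(T)\ge s-o(1)$.
\end{proof}

\subsection{The solvent-rich phase}
\begin{Lemma}\label{lem:holes}
$\varrho_\beta(T)\to\varrho(s)$ as $\beta\to\infty$.
\end{Lemma}
\begin{proof}
The labels in $[\underline\ell(t),\underline\ell(t)+2\gamma]$ have concentration at least $s_-$. Their mass, and hence their volume, is uniformly small for small $\gamma$. Lemma \ref{lem:matrix}(b) therefore gives
\begin{equation}\label{eq:D}
1-|D(t)|=\big(1-\varrho_\beta(t)\big)\frac{\bp}{S(t)}+o(1).
\end{equation}
By \eqref{eq:law} this implies
\begin{equation}\label{eq:balance}
\av{(\Phi-\sigma(S))\one_D}=\bp\Big(1-\frac{\sigma(S)}S\Big)\big(\varrho_\beta-\hat\varrho(S)\big)+o(1),
\end{equation}
where $1-\sigma(S)/S\ge1-s_-/\bp>0$. The left-hand side is nonnegative by Lemma \ref{lem:matrix}(a). Since $\varrho_\beta$ is nondecreasing and $S$ runs from $\bp+o(1)$ to $s+o(1)$, we obtain $\varrho_\beta(T)\ge\varrho(s)-o(1)$.

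Suppose now that $\varrho_\beta(T)\ge\varrho(s)+3\vartheta$ along a subsequence, with $\vartheta>0$. Let $m$ be a large integer. Fix labels $\ell_0<\dots<\ell_m$ with $\Gamma(\ell_i)\in[\varrho(s)+\vartheta,\varrho(s)+2\vartheta]$. For large $\beta$ they reach $s_-$ at times $t_0<\dots<t_m\le T$, and $\underline\ell(t_i)=\ell_i$. For some $i$ we have $S(t_{i+1})-S(t_i)\le s_+/m$. By Lemma \ref{lem:matrix}(b),
\[
P:=\varphi(t_i,\ell_{i+1})=S(t_i)-o(1).
\]

During $[t_i,t_{i+1}]$ the function $y(\cdot,\ell_{i+1})$ passes from $Y(P)$ to $0$ with bounded speed. Let $E$ be the set of times in this interval at which it is at least $Y(P)/2$ and has a negative derivative. The length of $E$ is at least $cY(P)\ge e^{-o(\beta)}$. On $E$ we have $\varphi(\cdot,\ell_{i+1})\ge P-C/\beta$, and so
\[
\lambda<\Pi(\varphi(\cdot,\ell_{i+1}))\le\Pi(P)+o(1).
\]
By (A2), $F$ is bounded on $(0,s^*]$. Hence \eqref{eq:energy} gives
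\[
\int_0^T\av{(\lambda-\Pi(\Phi))^2\one_D}\mathrm dt\le C\sup_{(0,s_-]}\nu_\beta\le Ce^{-\beta(\bp-s_-)} .
\]
So there is a time $t\in E$ at which the integrand is $o(1)$. At this time $\Pi(\Phi)\le\Pi(P)+o(1)$ on $D$, outside a set of volume $o(1)$. On the same set $\Phi\le\sigma(P)+o(1)$.

Since $|S(t)-P|\le s_+/m+o(1)$ and $\sigma$ is uniformly continuous, \eqref{eq:balance} gives $\varrho_\beta(t)\le\varrho(s)+\vartheta/2+o(1)$, provided $m$ was chosen large. This contradicts $\varrho_\beta(t)\ge\Gamma(\ell_0)-o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shrink}}
By Lemma \ref{lem:holes} and \eqref{eq:rhoGamma} we have $\underline\ell(T)\to\ell_s$. By \eqref{eq:D} and Lemma \ref{lem:matrix},
\[
|D(T)|\to1-V(s),\qquad|\{|\Phi(T)-s|<\theta/2\}|\to V(s).
\]
For large $\beta$, the diffeomorphism $X_T$ maps $\{\xi>\ell_s+\theta\}$ into $\{|\Phi(T)-s|<\theta/2\}$ and $\{\xi<\ell_s-\theta\}$ into $D(T)$. For each such $\beta$, Theorem \ref{thm:limit} with accuracy $\theta/2$ gives (i) and (ii).

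Finally, let $d=2$, $\xi=\xi_L-\av{\xi_L}$ and $\varrho(s)<\frac12$. Choose $\gamma>0$ with $\mathbb P(\xi_\infty(0)\le-2\gamma)>\varrho(s)$. By Lemma \ref{lem:gauss}, with high probability $\{\xi>\ell_s+\theta\}$ contains the network $\{\xi_L>-\gamma\}$ for all $\theta\le\gamma$. If $\varrho(s)>\frac12$, the same argument applies to $-\xi_L$.\hfill$\square$

\subsection{Proof of Corollary \ref{cor:FH}}
In the bulk system substitute $\phi=\omega\tilde\phi$, $q=\omega^{3/2}\tilde q$ and $\tilde t=\omega^3t$. The result is the bulk system with modulus $\Lambda a$, relaxation time $\tau$ and
\[
\tilde n(x)=x(1-\omega x),\qquad\tilde F''(x)=\omega^{-1}F_N''(\omega x)=\frac1x-\chi+\frac{x}{1-\omega x}.
\]
As $N\to\infty$ these functions converge in $C^\infty_{\rm loc}(0,\infty)$ to $x$ and to the second derivative of \eqref{eq:example}. Proposition \ref{prop:Lambda} therefore applies along any sequence $N,\Lambda\to\infty$. For fixed $N$ and $\Lambda$ we then use Proposition \ref{prop:c0}(b) in the original variables. This gives the conclusion of Theorem \ref{thm:limit} for $\omega^{-1}\phi(\omega^{-3}t)$. No other property of \eqref{eq:full} was used in the proofs of Theorems \ref{thm:net} and \ref{thm:shrink}.\hfill$\square$

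\section{Conclusion and Outlook}
We have shown that solutions of \eqref{eq:full} pass from a frozen state to a percolating network of the minority phase, and we have computed the volume shrinking for strong dynamic asymmetry. The concentration dependence of the mobility is essential to this mechanism. For constant $n$, problem \eqref{eq:red} contains no transport, so the superlevel sets of the initial datum are not deformed.

The results are asymptotic. The thresholds $\Lambda_0$ and $c_*$ come from compactness and are not explicit, and the correlation length of the noise is fixed while $c_0\to0$. Capillarity and the volume-averaged flow are then small during the whole stage we describe. In particular, $\phi_\pm$ need not satisfy the Maxwell rule. We do not treat the later stage, in which surface tension is expected to break the network. The selection of a length scale from white noise, and the function $n(\phi)=\phi(1-\phi)$ for short chains, also remain open.

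\end{document}
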